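\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem}{Open problem}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\ZP}{\mathbb Z_+}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\uv}{\underline v}
\DeclareMathOperator{\conv}{conv}
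\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Superdiffusive random walks that avoid\\ averages of their past}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a random walk in $\R^d$ that does not step towards the convex hull of its starting point and the centres of mass of all $m$-point subsets of its past. The choice $m=1$ gives the rancher of Angel, Benjamini and Vir\'ag. In the plane, taking $m$ equal to the elapsed time $n$ gives the barycentric excluded-volume walk of da Costa, Menshikov, Shcherbakov and Wade. We find the growth rate between these two extremes, in every dimension $d\ge2$. For $m$ ranging from a power of $\log n$ to any proper fraction of $n$, the walk has a limiting direction, and its displacement is $nm^{-(d-1)/(2d)}$ up to logarithmic factors, almost surely. For $m$ proportional to $n$ the exponent is $(d+1)/(2d)$, which in the plane is the Flory exponent $3/4$. The same conclusions hold for a general class of step laws and averaging rules.
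\end{abstract}

\section{Introduction}
\label{sec:intro}

We begin with the principal example. Let $d\ge2$, and let $W=(W_n,n\in\ZP)$ be a walk in $\R^d$ with unit steps and $W_0=0$. At time $n$, for a given integer $m=m_n\in\{1,\dots,n\}$, form the \emph{obstacle}
\begin{equation}
\label{eq:main-obstacle}
O_n:=\conv\Bigl(\{0\}\cup\Bigl\{\frac1m\sum_{s\in S}W_s:\ S\subseteq\{1,\dots,n\},\ |S|=m\Bigr\}\Bigr).
\end{equation}
The next step is uniform among the directions that do not point from $W_n$ towards $O_n$. If $W_n$ is in the interior of $O_n$, all directions are allowed. Apart from the origin, \eqref{eq:main-obstacle} is the $m$-set polytope~\cite{evw} of the trajectory, known in statistics as a zonoid trimmed region~\cite{km}. The parameter $m$ is the time resolution at which the walk sees the volume excluded by its past.

The two ends of this family are known models. For $m=1$ the obstacle is the convex hull of the trajectory, and $W$ is the \emph{rancher} of Angel, Benjamini and Vir\'ag~\cite{abv}. In the plane it has positive upper speed~\cite{abv}, and indeed positive lower speed, by a theorem of Zerner~\cite{zerner}. Convergence of its direction, and its behaviour in higher dimensions, are among the questions raised in~\cite{abv}. Comets, Menshikov and Wade~\cite{cmw} obtained a limiting speed and direction in all dimensions for a variant that remembers only the origin and a fixed number of recent positions.

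For $m=n$ the obstacle is the segment joining the origin to the centre of mass. When $d=2$ this is the \emph{barycentric excluded-volume walk} of da Costa, Menshikov, Shcherbakov and Wade~\cite{dmsw}. They conjectured a limiting direction and growth with exponent $3/4$, the value that Flory's theory assigns to planar polymers~\cite{flory,ms}. They proved that exponent for a simplified process, in which a transverse martingale drives a longitudinal drift. A different interaction with the centre of mass is treated in~\cite{cmvw}.

The heuristic of~\cite{dmsw} extends to general $m$ and $d$. Suppose that the walk advances at speed $v$. The front of the obstacle is then about $vm$ behind the walker and has diffusive width $\sqrt m$, so it subtends an angle $\theta$ of order $1/(v\sqrt m)$. The drift is proportional to the excluded solid angle, so $v$ is of order $\theta^{d-1}$. The two relations give
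\[
\theta\asymp m^{-\frac1{2d}},\qquad v\asymp m^{-\frac{d-1}{2d}}.
\]
We prove that this prediction is correct up to logarithms, and that the direction converges, for $(\log n)^{41d^4}\le m\le\lambda n$ with any $\lambda<1$. The extreme cases $m=1$ and $m=n$ are not covered; see Section~\ref{sec:extremes}.

There are two main gaps in the heuristic. First, when $d\ge3$ the excluded cone may be wide in some directions and flat in others, so that no single angle determines the drift. The drift also changes the shape of the cone. We handle this by a pathwise Harnack inequality for the excluded solid angle. Second, the transverse motion is not a martingale: the drift follows earlier chords of the path, and so reproduces past fluctuations. We control this feedback by a maximum principle for the aperture of the cone.

\section{Model and main results}
\label{sec:model}

For each $n\ge1$ let $\cP_n$ be a non-empty, compact, convex set of probability vectors $p=(p_s)$ supported on $\{0,\dots,n\}$. Let $W$ be an $\R^d$-valued process, adapted to a filtration $(\cF_n)$, with $W_0=0$. Write $W[p]:=\sum_sp_sW_s$, and define $O_0:=\{0\}$ and
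\[
O_n:=\conv\bigl(\{0\}\cup\{W[p]:p\in\cP_n\}\bigr),\qquad
T_n:=\{t(W_n-o):t\ge0,\ o\in O_n\}.
\]
Thus $-T_n$ is the convex cone of directions from $W_n$ to the obstacle. With $\nu$ the uniform probability measure on $\Sp$, its solid angle is $\omega_n:=\nu(T_n\cap\Sp)$. Put $\Delta_n:=W_{n+1}-W_n$. We assume the following for some $\delta\in(0,1)$ and all $n\in\ZP$.

\begin{description}
\item[(B)] \emph{Bounded, elliptic steps.} Almost surely, $\|\Delta_n\|\le1$ and $\Var(u\cdot\Delta_n\mid\cF_n)\ge\delta$ for all $u\in\Sp$.
\item[(D)] \emph{Excluded-volume drift.} For an $\cF_n$-measurable $\eta_n\in[\delta,1/\delta]$,
\[
\mu_n:=\Exp(\Delta_n\mid\cF_n)=\eta_n\int_{T_n\cap\Sp}z\,\nu(\ud z).
\]
\end{description}

\begin{example}
\label{ex:steps}
Fix $q\in(0,1]$, and a rotation-invariant law on the unit ball with no atom at $0$ and mean length $l$. Propose independent steps from this law until one is accepted. A proposal in $-T_n$ is rejected with probability $q$, unless $T_n=\R^d$; all other proposals are accepted. If $T_n\ne\R^d$ then $\omega_n\le1/2$, and (D) holds with $\eta_n=ql/(1-q\omega_n)$. If $T_n=\R^d$ then both sides in (D) vanish. The accepted step has density at most $2$ with respect to the proposal law, whose one-dimensional marginals coincide and have no atoms. This gives (B). The rule in Section~\ref{sec:intro} has $q=1$ and unit steps.
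\end{example}

The remaining assumptions say that the obstacle has time resolution $m_n$. Intervals of times always consist of integers, and $U_J$ denotes the uniform distribution on an interval $J$. We require (R) for all $n\ge1$. We require (L) and (C) for some $\gamma\in(0,1/4]$ and all large $n$.

\begin{description}
\item[(R)] \emph{Regular resolution.} The real numbers $m_n\in(0,n]$ are non-decreasing, and $m_n/n$ is non-increasing.
\item[(L)] \emph{Lag.} Every $p\in\cP_n$ gives mass at least $\gamma$ to $\{s:s\le n-\gamma m_n\}$.
\item[(C)] \emph{Core.} There is an interval $J_n\subseteq[0,n]$, with $|J_n|\ge\gamma m_n$ and left endpoint $a_n\ge\max(\gamma n,n-m_n/\gamma)$, such that $(1-t)U_{J_n}+tp\in\cP_n$ in each of the following cases:

(a) $p\in\cP_k$ for some $k\in[a_n,n]$, and $t=\gamma$;

(b) $p=U_J$ for an interval $J\subseteq J_n$, and $t=\gamma|J|/|J_n|$.
\end{description}

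In (C), case (a) says that the present obstacle contains a shrunken copy of each recent one. Case (b) says that it responds to fluctuations of the path during $J_n$.

In the next two examples, suppose that (R) holds, that $m_n\to\infty$, and that $m_n\le\lambda n$ for large $n$, where $\lambda<1$. Fix $\varphi\in(1,2]$ with $\varphi\lambda<1$, and put $a_n:=n-\lceil\varphi m_n\rceil$. With $c_0:=(1-\varphi\lambda)/2$ and $n$ large, we have $a_n\ge c_0n$, and hence $m_k\ge c_0m_n$ for $k\ge a_n$.

\begin{example}[Centres of mass of subsets]
\label{ex:subsets}
Let $\cP_n$ consist of the $p$ with $p_0=0$ and $\max_sp_s\le1/m_n$. For integer $m_n$ its extreme points are the uniform distributions on $m_n$-point sets, so $O_n$ is~\eqref{eq:main-obstacle}. The times $s>n-\gamma m_n$ have mass at most $\gamma+1/m_n$, which gives (L). Take $J_n=[a_n,n]$. Every entry of each mixture in (C) is at most $(1/\varphi+\gamma/c_0)/m_n$, so (C) holds for small $\gamma$.
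\end{example}

\begin{example}[The rancher with a delay]
\label{ex:delay}
Let $\cP_n$ consist of all probability vectors on $[0,n-m_n]$, so that $O_n=\conv\{W_s:s\le n-m_n\}$. These families increase with $n$, because $n-m_n=n(1-m_n/n)$ is non-decreasing. Hence (L) and (C) hold for small $\gamma$, with $J_n=[a_n,n-m_n]$.
\end{example}

Define the characteristic angle
\[
\theta_n:=m_n^{-\frac1{2d}}.
\]
We write $x_n\approx y_n$ if $(\log n)^{-A}\le x_n/y_n\le(\log n)^A$ for all large $n$, with a constant $A$ that depends only on $d$. Our main result is as follows.

\begin{theorem}
\label{thm:main}
Let $d\ge2$. Suppose that \textup{(B), (D), (R), (L)} and \textup{(C)} hold, and that
\begin{equation}
\label{eq:threshold}
m_n\ge(\log n)^{41d^4}\quad\text{for all large }n.
\end{equation}
Then, almost surely, $W_n\notin O_n$ for all large $n$,
\begin{equation}
\label{eq:main}
\|W_n\|\approx n\,m_n^{-\frac{d-1}{2d}},\qquad \omega_n\approx m_n^{-\frac{d-1}{2d}},
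\end{equation}
and the limiting direction $\Theta:=\lim_{n\to\infty}W_n/\|W_n\|$ exists.
\end{theorem}

\begin{corollary}
\label{cor:power}
In Theorem~\ref{thm:main}, let $m_n=\lambda n^\beta$ with $\lambda\in(0,1)$ and $\beta\in(0,1]$. Then, almost surely,
\[
\lim_{n\to\infty}\frac{\log\|W_n\|}{\log n}=1-\frac{(d-1)\beta}{2d},
\qquad
\Bigl\|\frac{W_n}{\|W_n\|}-\Theta\Bigr\|=O\bigl(n^{-\frac\beta{2d}}(\log n)^{20d^3}\bigr).
\]
If $\beta=1$ then, almost surely,
\[
\|W_n\|\approx n^{\frac{d+1}{2d}},\qquad \max_{k\le n}\dist(W_k,\R\Theta)\approx n^{1/2}.
\]
\end{corollary}

\begin{remarks}
(i) For $\beta=1$ the exponent is $3/4$ in the plane and $2/3$ in three dimensions. It does not depend on $\lambda$, the step law, the strength $q$ of the exclusion, or the averaging rule. It exceeds $1/2$ for every $d$, so these walks have no finite upper critical dimension.

(ii) In Example~\ref{ex:steps} the law of $W$ is rotation invariant, so $\Theta$ is uniform on $\Sp$.

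(iii) By Example~\ref{ex:delay}, a rancher that avoids the hull of all but its last $(\log n)^{41d^4}$ positions has a limiting direction in every dimension. This complements~\cite{cmw}, where the recent positions are the ones retained.
\end{remarks}

\begin{problem}
For the walk of Section~\ref{sec:intro} with $m_n\sim\lambda n$ and $0<\lambda<1$, does $n^{-(d+1)/(2d)}\|W_n\|$ converge in distribution?
\end{problem}

Section~\ref{sec:prelim} gives estimates for the drift and the martingale part of $W$; the proofs for the latter are in Appendix~\ref{sec:appendix}. Section~\ref{sec:radial} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:power}. Section~\ref{sec:extremes} returns to the two extreme models.

The hypotheses of Theorem~\ref{thm:main} are in force throughout the proofs. The letters $c,C$ denote positive constants that depend only on $d,\delta,\gamma$ and may change from line to line. We write $L_n:=\log n$. By~\eqref{eq:threshold}, for large $n$,
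\begin{equation}
\label{eq:theta-small}
\theta_n\le L_n^{-20d^3-2}.
\end{equation}

\section{Estimates for the drift and the noise}
\label{sec:prelim}

Let $r_n:=\|W_n\|$ and $e_n:=W_n/r_n$. If $W_n=0$, take for $e_n$ any $\cF_n$-measurable unit vector with $e_n\cdot\mu_n\ge0$. Let $\Pi_n$ be the orthogonal projection onto $e_n^\perp$. Define the radial drift and its sums by
\[
v_n:=e_n\cdot\mu_n,\qquad V(s,t):=\sum_{k=s}^{t-1}v_k,
\]
and define the \emph{gap}
\[
g_n:=\min_{p\in\cP_n}\sum_sp_s(r_n-r_s).
\]
Every $o\in O_n$ has the form $tW[p]$ with $t\in[0,1]$ and $p\in\cP_n$, so
\begin{equation}
\label{eq:gap}
\|W_n-o\|\ge e_n\cdot(W_n-o)\ge\sum_sp_s(r_n-r_s)\ge g_n.
\end{equation}
When $g_n>0$, let the \emph{aperture} $\rho_n$ be the tangent of the largest angle between $e_n$ and a vector of $T_n$. By~\eqref{eq:gap},
\begin{equation}
\label{eq:aperture}
\rho_n=\max_{o\in O_n}\frac{\|\Pi_no\|}{e_n\cdot(W_n-o)}
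\le\max_{p\in\cP_n}\frac{\sum_sp_s\|\Pi_nW_s\|}{\sum_sp_s(r_n-r_s)}.
\end{equation}

The non-negativity of the radial drift in the next lemma was observed for hull-avoiding walks in~\cite{abv,cmw}. The factor $1-1/d$ will supply the contraction in Section~\ref{sec:confinement}.

\begin{lemma}
\label{lem:drift}
For all $n$ we have $v_n\ge0$ and $\|\mu_n\|\le C\omega_n$. If $g_n>0$, then
\[
c\,\omega_n\le v_n\le C\rho_n^{d-1},\qquad \|\Pi_n\mu_n\|\le\Bigl(1-\frac1d\Bigr)\rho_nv_n.
\]
\end{lemma}

\begin{proof}
The bound on $\|\mu_n\|$ follows from (D). For the rest we may assume $W_n\ne0$. Then $e_n\in T_n$, because $0\in O_n$. Write $z=e_n\cos t+w\sin t$, with $t\in[0,\pi]$ and $w$ a unit vector in $e_n^\perp$. Then $\nu(\ud z)=\sin^{d-2}t\,\ud t\,\ud w$, where $\ud w$ is a suitably normalized uniform measure. By convexity, $T_n\cap\Sp$ agrees up to a null set with a region $\{t\le\psi(w)\}$. Therefore
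\[
v_n=\frac{\eta_n}{d-1}\int\sin^{d-1}\psi(w)\,\ud w\ge0.
\]
If $g_n>0$, then $\psi<\pi/2$ and $\sin\psi\le\tan\psi\le\rho_n$. This gives the upper bound on $v_n$. The other two claims follow on integrating over $w$ the inequalities
\[
\int_0^\psi\sin^{d-2}t\,\ud t\le\frac\pi2\sin^{d-1}\psi,
\qquad
\int_0^\psi\sin^{d-1}t\,\ud t\le\frac{\sin^d\psi}{d\cos\psi}\le\frac{\rho_n}d\sin^{d-1}\psi.\qedhere
\]
\end{proof}

We shall compare solid angles one direction at a time. For a convex cone $T\ne\{0\}$ and $u\in\Sp$, put $\sigma(T,u):=\sup_{z\in T\cap\Sp}|u\cdot z|$, and abbreviate $\nu(T\cap\Sp)$ to $\nu(T)$.

\begin{lemma}
\label{lem:volume}
Let $T,T'\ne\{0\}$ be convex cones and let $x>0$.
\begin{itemize}
\item[(i)] If $\sigma(T,u)\ge x$ for all $u$, then $\nu(T)\ge cx^{d-1}$.
\item[(ii)] If $\sigma(T',u)\le x\,\sigma(T,u)$ for all $u$, then $\nu(T')\le Cx^d\nu(T)$.
\end{itemize}
\end{lemma}

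\begin{proof}
Let $K$ and $K'$ be the intersections of the closures of $T$ and $T'$ with the closed unit ball. Their volumes are a fixed multiple of $\nu(T)$ and $\nu(T')$. The Rogers--Shephard inequality~\cite{rs} states that $\vol(K-K)\le\binom{2d}d\vol K$ for every compact convex $K\subset\R^d$. Since $0\in K$, the support function of $K-K$ at $u$ lies between $\sigma(T,u)$ and $2\sigma(T,u)$. In (i), the convex set $K-K$ therefore contains the ball of radius $x$ about $0$. It also contains a unit vector, so its volume is at least $cx^{d-1}$. In (ii), comparison of support functions gives $K'\subseteq x(K-K)$.
\end{proof}

We turn to the noise. Put $\xi_k:=\Delta_k-\mu_k$, so that $\|\xi_k\|\le2$, and define
\[
M_t:=\sum_{k=0}^{t-1}\xi_k,\qquad N_t:=\sum_{k=0}^{t-1}e_k\cdot\xi_k,\qquad
M_{s,t}:=\sum_{k=s}^{t-1}\min\Bigl(2,\frac{r_s}{r_k}\Bigr)\Pi_k\xi_k,
\]
where the minimum is read as $2$ if $r_k=0$. Since $r_{k+1}\ge e_k\cdot W_{k+1}$, we have
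\begin{equation}
\label{eq:radial}
r_t-r_s\ge V(s,t)+N_t-N_s,\qquad 0\le s\le t.
\end{equation}
Call a time $n$ \emph{typical} if, for all $0\le s\le t\le n$,
\begin{equation}
\label{eq:noise-upper}
\max\bigl(\|M_t-M_s\|,\,|N_t-N_s|,\,\|M_{s,t}\|\bigr)\le L_n\sqrt{t-s},
\end{equation}
and, whenever also $t-s\ge L_n^4$,
\begin{equation}
\label{eq:noise-lower}
\min_{u\in\Sp}\ \max_{s\le i,j\le t}u\cdot(M_j-M_i)\ge\frac{\sqrt{t-s}}{L_n}.
\end{equation}
The next two lemmas are proved in Appendix~\ref{sec:appendix}.

\begin{lemma}
\label{lem:typical}
Almost surely, all large $n$ are typical.
\end{lemma}

\begin{lemma}
\label{lem:push}
For every $K\ge1$ there are constants $c_K>0$ and $m_*\ge1$ with the following property. Let $\tau$ be a finite stopping time with $m:=m_\tau\ge m_*$, and put $x:=8\sqrt{Km}$. Given $\cF_\tau$, with probability at least $c_K$ we have, for all $\tau\le s\le t\le\tau+Km$,
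\begin{equation}
\label{eq:push}
N_t-N_s\ge-x,\qquad\text{and}\qquad N_t-N_s\ge2x/\gamma\ \text{ if }t-s\ge\gamma m.
\end{equation}
\end{lemma}

\section{Asymptotics for the radial and angular processes}
\label{sec:radial}

\subsection{A Harnack inequality for the solid angle}
\label{sec:harnack}

Put $h_k:=\lceil\gamma m_k\rceil$. Call a time $k$ \emph{leading} if
\[
g_k\ge1+\frac\gamma4V(k-h_k,k).
\]
At such a time the walker is ahead of its obstacle by a fixed fraction of its recent radial drift. Define the non-increasing sequence
\[
\uv_n:=\theta_n^{d-1}L_n^{-11d},\qquad n\ge2.
\]
The following deterministic statement is the central step of the proof.

\begin{proposition}
\label{prop:speed}
There is a deterministic $n_*$ with the following property. If $n\ge n_*$ is typical, and every time in $[a_n,n]$ is leading, then $v_n\ge\uv_n$.
\end{proposition}

We first prove two lemmas under the hypotheses of the proposition. In this subsection write $m:=m_n$, $L:=L_n$, and
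\[
\Omega(s,t):=\sum_{k=s}^{t-1}\omega_k,\qquad\Omega:=\Omega(a_n,n),\qquad\ell:=\Omega+L\sqrt m.
\]
Since $n-a_n\le m/\gamma$, Lemma~\ref{lem:drift} and~\eqref{eq:noise-upper} give
\begin{equation}
\label{eq:diameter}
\|W_j-W_k\|\le C\ell,\qquad j,k\in[a_n,n].
\end{equation}

\begin{lemma}
\label{lem:log-sum}
We have $\sum_{k=a_n}^{n-1}\omega_k/g_k\le CL$. Moreover, there is $k\in[a_n,n)$ with $\omega_k\ge c\,\Omega/m$ and $g_k\ge c\,\Omega$.
\end{lemma}

\begin{proof}
For $k\ge a_n\ge\gamma n$, condition (R) gives $h_k\ge\gamma^2m$. Divide $[a_n,n)$ into at most $C$ intervals $[i,j)$ with $j-i\le\gamma^2m$. If $k\in[i,j)$, then $k-h_k\le i$. As the times in $[i,j)$ are leading and $\omega_k\le1$, Lemma~\ref{lem:drift} yields
\begin{equation}
\label{eq:gap-omega}
g_k\ge1+\frac\gamma4V(i,k)\ge c\bigl(1+\Omega(i,k+1)\bigr).
\end{equation}
The first claim follows, because
\[
\sum_{k=i}^{j-1}\frac{\omega_k}{1+\Omega(i,k+1)}\le\log\bigl(1+\Omega(i,j)\bigr)\le\log(1+n).
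\]
For the second, choose an interval with $\Omega(i,j)\ge c\,\Omega$. The times $k\in[i,j)$ with $\Omega(i,k+1)\ge\Omega(i,j)/2$ contribute at least half of $\Omega(i,j)$, and there are at most $m$ of them. One of them therefore has $\omega_k\ge c\,\Omega/m$, and~\eqref{eq:gap-omega} bounds its gap.
\end{proof}

The next lemma shows that $T_n$ is not flat in any direction. It also shows that $T_n$ is not much narrower, in any direction, than a recent cone whose gap was of order $\ell$.

\begin{lemma}
\label{lem:harnack}
For all $u\in\Sp$ and $k\in[a_n,n]$,
\begin{equation}
\label{eq:harnack}
\sigma(T_n,u)\ge\frac{c\sqrt m}{L^{10}\ell},\qquad
\sigma(T_k,u)\le\Bigl(1+\frac{CL^{11}\ell}{g_k}\Bigr)\sigma(T_n,u).
\end{equation}
\end{lemma}

\begin{proof}
Fix $u$. Put $\sigma:=\sigma(T_n,u)$ and $y_k:=u\cdot(W_k-W_n)$ for $k\in[a_n,n]$. We show that, up to an error proportional to $\sigma$, the drift pushes $y_k$ away from zero.

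Taking $J=J_n$ in (C) shows that $\overline W:=W[U_{J_n}]\in O_n$. By~\eqref{eq:diameter}, $\|W_n-\overline W\|\le C\ell$. Suppose that $o\in\R^d$ and $t\in(0,1]$ satisfy $o':=(1-t)\overline W+to\in O_n$. Then
\[
t(W_n-o)=(W_n-o')-(1-t)(W_n-\overline W).
\]
Both $W_n-o'$ and $W_n-\overline W$ belong to $T_n$, and $\|W_n-o'\|\le t\|W_n-o\|+C\ell$. Hence
\begin{equation}
\label{eq:core}
|u\cdot(W_n-o)|\le\sigma\bigl(\|W_n-o\|+C\ell/t\bigr).
\end{equation}

Let $k\in[a_n,n]$. By case (a) of (C), convexity, and $(1-\gamma)\overline W\in O_n$, we may apply~\eqref{eq:core} with $t=\gamma$ to every $o\in O_k$. For $z=(W_k-o)/\|W_k-o\|$, it follows from~\eqref{eq:gap} and~\eqref{eq:diameter} that
\begin{equation}
\label{eq:direction}
\Bigl|u\cdot z-\frac{y_k}{\|W_k-o\|}\Bigr|=\frac{|u\cdot(W_n-o)|}{\|W_k-o\|}\le\sigma\Bigl(1+\frac{C\ell}{g_k}\Bigr).
\end{equation}
Every $z\in T_k\cap\Sp$ has this form; take $o$ to be the nearest such point. Integrating over $z$ and using (D), we obtain
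\begin{equation}
\label{eq:recursion}
y_{k+1}-y_k=\alpha_ky_k+\zeta_k+u\cdot\xi_k,\qquad k\in[a_n,n),
\end{equation}
where $0\le\alpha_k\le C\omega_k/g_k$ and $|\zeta_k|\le C\sigma\omega_k(1+\ell/g_k)$. By Lemma~\ref{lem:log-sum},
\begin{equation}
\label{eq:sums}
\sum_{k=a_n}^{n-1}\alpha_k\le CL,\qquad E:=\sum_{k=a_n}^{n-1}|\zeta_k|\le CL\sigma\ell.
\end{equation}

Let $J=[k,k']\subseteq[a_n,n]$, and suppose that $Y:=|y_k|-E-L\sqrt{k'-k}>0$. Since the $\alpha_j$ are non-negative, induction on $j$ using~\eqref{eq:recursion} and~\eqref{eq:noise-upper} shows that, for all $j\in J$, the number $y_j$ has the sign of $y_k$ and $|y_j|\ge Y$. Whatever the sign of $Y$, we conclude that
\begin{equation}
\label{eq:repulsion}
|y_k|\le E+L\sqrt{k'-k}+\min\Bigl(|y_{k'}|,\ \Bigl|\frac1{|J|}\sum_{j\in J}y_j\Bigr|\Bigr).
\end{equation}

Let $J^-$ consist of the first $\lfloor|J_n|/2\rfloor$ points of $J_n$. For $k\in J^-$, let $J$ start at $k$ and have $\lceil m/L^8\rceil\le2m/L^8$ points. Then $J\subseteq J_n$ when $n$ is large. By case (b) of (C), we may apply~\eqref{eq:core} to $o=W[U_J]$ with $t\ge cL^{-8}$. So the average in~\eqref{eq:repulsion} has modulus at most $CL^8\sigma\ell$, and
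\[
\max_{k\in J^-}|y_k|\le CL^8\sigma\ell+CL^{-3}\sqrt m.
\]
Now sum~\eqref{eq:recursion} within $J^-$, and use~\eqref{eq:sums} and~\eqref{eq:noise-lower}. This gives
\[
cL^{-1}\sqrt m\le\max_{i,j\in J^-}u\cdot(M_j-M_i)\le CL\max_{k\in J^-}|y_k|+E\le CL^9\sigma\ell+CL^{-2}\sqrt m.
\]
For large $n$ the last term can be absorbed on the left. Thus $\sqrt m\le CL^{10}\sigma\ell$, which is the first inequality in~\eqref{eq:harnack}.

Finally, apply~\eqref{eq:repulsion} with $k'=n$. As $y_n=0$, for every $k\in[a_n,n]$ we get
\[
|y_k|\le E+CL\sqrt m\le CL^{11}\sigma\ell.
\]
Substitution in~\eqref{eq:direction} proves the second inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:speed}]
Lemmas~\ref{lem:harnack} and~\ref{lem:volume}(i) give
\begin{equation}
\label{eq:fat}
\omega_n\ge c\Bigl(\frac{\sqrt m}{L^{10}\ell}\Bigr)^{d-1}.
\end{equation}
If $\Omega\le L\sqrt m$, then $\ell\le2L\sqrt m$, so $\omega_n\ge cL^{-11(d-1)}$.

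Otherwise $\Omega\ge\ell/2$, and Lemma~\ref{lem:log-sum} provides $k$ with $\omega_k\ge c\ell/m$ and $g_k\ge c\ell$. Lemmas~\ref{lem:harnack} and~\ref{lem:volume}(ii) then give the Harnack inequality $\omega_k\le CL^{11d}\omega_n$. Hence $\ell\le CL^{11d}m\omega_n$. Inserting this in~\eqref{eq:fat}, we find
\[
\omega_n^d\ge c\,m^{-(d-1)/2}L^{-(11d+10)(d-1)}.
\]
Since $(11d+10)(d-1)\le d(11d-1)$ and $\theta_n\le1$, in both cases $\omega_n\ge cL\uv_n$. As $v_n\ge c\,\omega_n$, the result follows for $n$ large.
\end{proof}

\subsection{The lower bound}
\label{sec:lower}

\begin{proposition}
\label{prop:lower}
Almost surely, all large $n$ are leading and satisfy $v_n\ge\uv_n$.
\end{proposition}

\begin{proof}
We wait until the noise puts the walker ahead of its obstacle. Proposition~\ref{prop:speed} then keeps it there.

Since $v_n\ge0$, condition (B) shows that $r_n^2-\delta n$ is a submartingale. By optional stopping, $W$ leaves every ball. So there are infinitely many \emph{record times}, meaning times $\tau$ with $r_\tau=\max_{s\le\tau}r_s$. Apply Lemma~\ref{lem:push} with $K=12/\gamma^2$ at successive record times, each chosen after the end of the previous window. By the conditional Borel--Cantelli lemma, almost surely \eqref{eq:push} holds at arbitrarily large record times. Fix such a $\tau$, large enough that all $n\ge\tau$ are typical, $\tau\ge n_*$, and the statements below that require large $n$ apply. The remainder of the argument is deterministic.

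With $m:=m_\tau$, put
\[
\tau_1:=\tau+\lceil m\rceil,\qquad\tau_2:=\tau+\lceil4m/\gamma^2\rceil,\qquad\tau_3:=\tau+2\lceil4m/\gamma^2\rceil\le\tau+Km.
\]
We claim that
\begin{equation}
\label{eq:windows}
n-h_n\ge\tau\ \text{ for }n\ge\tau_1,\qquad a_n\ge\tau_1\ \text{ for }n\ge\tau_2.
\end{equation}
Indeed, if $n\ge\tau_1$ then $m_n\le mn/\tau\le m+n-\tau\le2(n-\tau)$, and the first statement follows since $\gamma\le1/4$. Let $n\ge\tau_2$. If $m\le\gamma\tau/2$, then
\[
a_n\ge n\Bigl(1-\frac m{\gamma\tau}\Bigr)\ge\tau-\frac m\gamma+\frac{n-\tau}2\ge\tau+2m.
\]
If $m>\gamma\tau/2$, then $a_n\ge\gamma n\ge4m/\gamma\ge\tau+2m$. This proves~\eqref{eq:windows}.

Write $s':=\max(s,\tau)$. Since $\tau$ is a record time, \eqref{eq:radial} gives, for $n\ge\tau$ and $s\le n$,
\begin{equation}
\label{eq:record}
r_n-r_s\ge V(s',n)+N_n-N_{s'}.
\end{equation}
For $n\ge\tau_1$, conditions (L) and~\eqref{eq:windows} show that every $p\in\cP_n$ gives mass at least $\gamma$ to the times $s$ with $s'\le n-h_n$. If $n\in[\tau_1,\tau_3]$, averaging~\eqref{eq:record} and using~\eqref{eq:push} therefore gives
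\[
g_n\ge\gamma V(n-h_n,n)+2x-x.
\]
As $x\ge1$, all times in $[\tau_1,\tau_3]$ are leading.

We continue by induction. Let $n>\tau_3$, and suppose that all times in $[\tau_1,n)$ are leading. By~\eqref{eq:windows} and Proposition~\ref{prop:speed}, we have $v_k\ge\uv_k\ge\uv_n$ for $k\in[\tau_2,n)$. At least half of the interval $[s',n)$ lies in $[\tau_2,n)$, so $V(s',n)\ge\uv_n(n-s')/2$. Hence, by~\eqref{eq:noise-upper},
\[
|N_n-N_{s'}|\le L_n\sqrt{n-s'}\le\frac{\uv_n(n-s')}4+\frac{L_n^2}{\uv_n}\le\frac{V(s',n)}2+\frac{L_n^2}{\uv_n}.
\]
Averaging~\eqref{eq:record} once more, we get
\[
g_n\ge\frac\gamma2V(n-h_n,n)-\frac{L_n^2}{\uv_n}.
\]
By~\eqref{eq:theta-small}, $\uv_n^2m_n/L_n^2=\theta_n^{-2}L_n^{-22d-2}\to\infty$. So, for large $n$,
\[
\frac\gamma4V(n-h_n,n)\ge\frac{\gamma^2}8\uv_nm_n\ge1+\frac{L_n^2}{\uv_n}.
\]
Thus $n$ is leading, which completes the induction. Proposition~\ref{prop:speed} now applies to every $n\ge\tau_2$.
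\end{proof}

Define
\[
R_n:=V(0,n),\qquad \eps_n:=\frac{L_n}{\uv_n\sqrt{m_n}}=L_n^{11d+1}\theta_n,
\]
and note that $\eps_n\to0$.

\begin{corollary}
\label{cor:lower}
Almost surely, for all large $n$,
\begin{equation}
\label{eq:V-lower}
V(s,n)\ge\tfrac12\uv_n(n-s)\quad\text{for all }0\le s\le n,
\end{equation}
and $R_n\ge L_n\sqrt n/(2\eps_n)$. Moreover, $r_n/R_n\to1$ almost surely.
\end{corollary}

\begin{proof}
If $v_k\ge\uv_k$ for all $k\ge n_0$, then~\eqref{eq:V-lower} holds for $n\ge2n_0$. Taking $s=0$ and using $m_n\le n$ gives the bound on $R_n$. By~\eqref{eq:radial} and~\eqref{eq:noise-upper}, $r_n\ge R_n-L_n\sqrt n\ge\sqrt n$ for large $n$. In the other direction, $r_{k+1}-r_k\le e_k\cdot\Delta_k+1/(2r_k)$ whenever $r_k>0$. Summing gives $r_n\le R_n+L_n\sqrt n+O(\sqrt n)$.
\end{proof}

\subsection{Confinement and the upper bound}
\label{sec:confinement}

\begin{proposition}
\label{prop:upper}
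Almost surely, for all large $n$,
\begin{equation}
\label{eq:upper}
R_n\le CL_n^{(11d+1)(d-1)}n\theta_n^{d-1},\qquad\rho_n\le CL_n^{17d^2}\theta_n.
\end{equation}
\end{proposition}

We first bound the change in direction. The next lemma and the remaining proofs are pathwise, on the almost sure event on which Lemma~\ref{lem:typical}, Proposition~\ref{prop:lower} and Corollary~\ref{cor:lower} hold.

\begin{lemma}
\label{lem:angle}
For all large $s$ and all $n\ge s$,
\begin{equation}
\label{eq:angle}
r_s\|e_n-e_s\|\le\Bigl(1-\frac1d\Bigr)\sum_{k=s}^{n-1}\frac{r_s}{r_k}\rho_kv_k+CL_n\sqrt{n-s}.
\end{equation}
\end{lemma}

\begin{proof}
The sequence $R_k$ is non-decreasing. By Corollary~\ref{cor:lower}, for $s$ large and $k\ge s$ we have $r_s\le2r_k$ and $r_k\ge\sqrt k\ge2$. Taylor's formula for $z\mapsto z/\|z\|$ gives
\[
\bigl\|e_{k+1}-e_k-r_k^{-1}\Pi_k(\mu_k+\xi_k)\bigr\|\le Cr_k^{-2}.
\]
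Multiply by $r_s$ and sum over $k\in[s,n)$. The drift terms are bounded by Lemma~\ref{lem:drift}. The noise terms sum to $M_{s,n}$, which is bounded by~\eqref{eq:noise-upper}. The remainders contribute at most $C\sum_{k=s}^{n-1}k^{-1/2}\le C\sqrt{n-s}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix $\kappa>1$, depending only on $d$, with $\kappa^4(1-1/d)<1$. Choose $n_1$ such that~\eqref{eq:angle} holds for $s\ge n_1$, and such that every $k\ge n_1$ is leading and has $r_k/R_k$ and $R_{k+1}/R_k$ in $[1/\kappa,\kappa]$. Put
\[
H_n:=\max_{n_1\le k\le n}R_k\rho_k,\qquad Z_n:=\max_{1\le k\le n}R_k\theta_k.
\]
We first establish a maximum principle for $H_n$.

Since $v_k=R_{k+1}-R_k$, for $n_1\le s<n$ we have
\[
\sum_{k=s}^{n-1}\frac{r_s}{r_k}\rho_kv_k\le\kappa^3H_{n-1}R_s\sum_{k=s}^{n-1}\frac{R_{k+1}-R_k}{R_kR_{k+1}}
=\kappa^3H_{n-1}\frac{V(s,n)}{R_n}.
\]
Also $\|\Pi_nW_s\|\le r_s\|e_n-e_s\|$. So~\eqref{eq:angle} gives
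\begin{equation}
\label{eq:chord}
\|\Pi_nW_s\|\le\kappa^3\Bigl(1-\frac1d\Bigr)\frac{H_{n-1}}{R_n}V(s,n)+CL_n\sqrt{n-s}.
\end{equation}
This is trivial for $s=n$. For large $n$ it also holds for $s<n_1$, since then $\|\Pi_nW_s\|\le n_1$.

Let $p\in\cP_n$. Put $D:=\sum_sp_sV(s,n)$ and $j:=\sum_sp_s(n-s)$. Then $j\ge\gamma^2m_n$ by (L), and $D\ge\uv_nj/2$ by~\eqref{eq:V-lower}. Jensen's inequality gives
\[
\sum_sp_sL_n\sqrt{n-s}\le L_n\sqrt j\le\frac{2L_nD}{\uv_n\sqrt j}\le C\eps_nD.
\]
In~\eqref{eq:aperture}, the denominator is therefore at least $(1-C\eps_n)D$, by~\eqref{eq:radial} and~\eqref{eq:noise-upper}. We bound the numerator by averaging~\eqref{eq:chord}. For all $n$ beyond some $n_2$, the result is
\begin{equation}
\label{eq:maximum}
R_n\rho_n\le\kappa^4\Bigl(1-\frac1d\Bigr)H_{n-1}+CR_n\eps_n.
\end{equation}
Here the coefficient of $H_{n-1}$ is less than one. Also $R_n\eps_n\le L_n^{11d+1}Z_n$, and this last sequence increases to infinity. Induction in~\eqref{eq:maximum} gives $H_n\le\max(H_{n_2},CL_n^{11d+1}Z_n)$. Hence, for large $n$,
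\begin{equation}
\label{eq:H-bound}
R_n\rho_n\le CL_n^{11d+1}Z_n.
\end{equation}

It remains to bound $Z_n$. By Lemma~\ref{lem:drift}, for large $k$,
\[
R_{k+1}^d-R_k^d\le dR_{k+1}^{d-1}v_k\le C(R_k\rho_k)^{d-1}.
\]
Summing and using~\eqref{eq:H-bound}, we obtain for large $n$
\[
(R_n\theta_n)^d\le Cn\theta_n^d\bigl(L_n^{11d+1}Z_n\bigr)^{d-1}.
\]
By (R), $n\theta_n^d=n/\sqrt{m_n}$ increases to infinity. So the right-hand side increases to infinity too, and for large $n$ it also bounds $Z_n^d$. Dividing by $Z_n^{d-1}$ gives
\[
Z_n\le CL_n^{(11d+1)(d-1)}n\theta_n^d.
\]
The first bound in~\eqref{eq:upper} follows, as $R_n\le Z_n/\theta_n$. For the second, combine~\eqref{eq:H-bound} with $R_n\ge n\uv_n/2$ to get $\rho_n\le CL_n^{11d^2+12d}\theta_n$, and note that $12d\le6d^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $n$ we have $g_n\ge1$, so $W_n\notin O_n$ by~\eqref{eq:gap}. The estimate for $\|W_n\|$ in~\eqref{eq:main} follows from $r_n/R_n\to1$, together with~\eqref{eq:V-lower} and~\eqref{eq:upper}. The estimate for $\omega_n$ follows from~\eqref{eq:upper} and the inequalities $c\uv_n\le\omega_n\le C\rho_n^{d-1}$, which come from Lemma~\ref{lem:drift} and Proposition~\ref{prop:lower}.

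For the direction, note that for large $k$,
\[
\frac{\rho_kv_k}{r_k}\le\frac{C\rho_k^d}{k\uv_k}\le\frac{CL_k^{17d^3+11d}\theta_k}k\le\frac{CL_k^{20d^3}\theta_k}k.
\]
Also $L_s\sqrt s/r_s\le C\eps_s$ by Corollary~\ref{cor:lower}. Hence~\eqref{eq:angle} gives, for large $s$,
\begin{equation}
\label{eq:dyadic}
\max_{s\le n\le2s}\|e_n-e_s\|\le CL_s^{20d^3}\theta_s.
\end{equation}
By~\eqref{eq:theta-small} the right-hand side is at most $CL_s^{-2}$, which is summable along $s=2^j$. So $e_n$ converges.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
The statements about $\|W_n\|$ follow from~\eqref{eq:main}. Summing~\eqref{eq:dyadic} over $s=2^jn$, $j\ge0$, gives the bound on $\|e_n-\Theta\|$.

Let $\beta=1$, and put $w_n:=\max_{k\le n}\dist(W_k,\R\Theta)$. The upper bound on $w_n$ follows from $\dist(W_k,\R\Theta)\le r_k\|e_k-\Theta\|$. For the lower bound, take a unit vector $u\perp\Theta$. If $k\le n$ and $o\in O_k$, then $|u\cdot(W_k-o)|\le2w_n$. So (D) and~\eqref{eq:gap} give $|u\cdot\mu_k|\le Cw_n\omega_k/g_k$ for $k\in[a_n,n]$ and $n$ large. By Lemma~\ref{lem:log-sum}, the oscillation of $u\cdot M$ on $[a_n,n]$ is at most $CL_nw_n$. Since~\eqref{eq:noise-lower} holds for all $u$ simultaneously, this oscillation is at least $c\sqrt n/L_n$. Hence $w_n\ge c\sqrt n/L_n^2$.
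\end{proof}

\section{The two extreme models}
\label{sec:extremes}

\subsection{Limits of the argument}

For $m=n$ the family in Example~\ref{ex:subsets} is a single probability vector, and (C) fails. When $d\ge3$ the conclusion fails too: the cone $T_n$ is at most two-dimensional, so the steps are independent and the walk is diffusive. Some non-degeneracy condition such as $\lambda<1$ is therefore necessary. When $d=2$, Corollary~\ref{cor:power} establishes the behaviour conjectured in~\cite{dmsw} for every $\lambda<1$. It does not prove that conjecture itself, which concerns $\lambda=1$.

For bounded $m$, the argument stops at two places. The noise sometimes carries the walker behind its obstacle, so that not all large times are leading. More seriously, $\theta_n$ does not tend to zero, and a bound like~\eqref{eq:dyadic} allows the direction to turn by a fixed amount on each dyadic time scale. Thus the present results do not settle the conjectures of~\cite{abv} for the rancher.

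\subsection{A heuristic link between the two exponents}

The value $3/4$ is also conjectured for the planar rancher, where it describes the \emph{width} of the path~\cite{abv}. The family studied here suggests how the two appearances are related. This subsection is not rigorous.

Let $d=2$. Measure time in units of $m$, longitudinal distance in units of $m^{3/4}$, and transverse distance in units of $m^{1/2}$. Theorem~\ref{thm:main} shows that, up to logarithms, the rescaled walk has unit speed and stays a unit distance ahead of its obstacle. It should then resemble a rancher run for $n/m$ steps, and have width of order $m^{1/2}(n/m)^{3/4}$.

\begin{conjecture}
For the planar walks of Examples~\ref{ex:subsets} and~\ref{ex:delay}, with steps as in Example~\ref{ex:steps} and $m_n$ as in Corollary~\ref{cor:power}, almost surely
\[
\max_{k\le n}\dist(W_k,\R\Theta)=n^{\frac{3-\beta}4+o(1)}.
\]
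\end{conjecture}

Corollary~\ref{cor:power} proves this for $\beta=1$. For $\beta<1$ it gives only the upper bound $1-\beta/2$ for the exponent.

\appendix
\section{Martingale estimates}
\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
Azuma's inequality~\cite{azuma} states that a real martingale $X$ with increments bounded by $B$ satisfies $\Prob(|X_j-X_0|\ge x)\le2\exp(-x^2/(2B^2j))$. Apply it to each coordinate of the three martingales in~\eqref{eq:noise-upper}, whose increments are bounded by $4$. A union bound over $s,t$ shows that~\eqref{eq:noise-upper} fails with probability at most $Cn^2\exp(-cL_n^2)$.

For~\eqref{eq:noise-lower} we use the optional stopping argument behind Kolmogorov's `other' inequality, as in the appendix of~\cite{dmsw}. Fix $u,s,t$ with $t-s\ge L_n^4$. Put $x:=2\sqrt{t-s}/L_n\ge2$ and $j:=\lceil8x^2/\delta\rceil$. For a given time $i$, let $S$ be the first $k$ with $|u\cdot(M_{i+k}-M_i)|\ge x$. By (B) and optional stopping,
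\[
\delta\,\Exp\bigl(\min(S,j)\mid\cF_i\bigr)\le(x+2)^2\le4x^2.
\]
Hence $\Prob(S>j\mid\cF_i)\le1/2$. For large $n$ the interval $[s,t]$ contains at least $cL_n^2$ consecutive blocks of $j$ steps. So the oscillation of $u\cdot M$ on $[s,t]$ is less than $x$ with probability at most $\exp(-cL_n^2)$.

Take a union bound over $s,t$, and over a $1/(2n)$-net of $\Sp$ with at most $Cn^d$ points. Passing from the net to an arbitrary $u$ changes the oscillation by at most $1\le x/2$. Thus~\eqref{eq:noise-lower} fails with probability at most $Cn^{d+2}\exp(-cL_n^2)$. Both failure probabilities are summable in $n$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:push}]
Work conditionally on $\cF_\tau$. The increments of $N$ are bounded by $2$ and have conditional variances in $[\delta,1]$. Put $b:=3x/(\delta\gamma^2m)$, and choose $m_*$ so that $b\le1/4$. Let $\mathbb Q$ be the probability measure with density
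\[
\Lambda:=\prod_{k=\tau}^{\tau+\lfloor Km\rfloor-1}\bigl(1+b(N_{k+1}-N_k)\bigr).
\]
Under $\mathbb Q$, each increment of $N$ in this window has conditional mean at least $b\delta$ and conditional variance at most $4$. By Doob's inequality, the $\mathbb Q$-martingale part of $N_t-N_\tau$ stays within $x/2$ of zero throughout the window, with $\mathbb Q$-probability at least $1-16Km/x^2=3/4$. Call this event $F$. On $F$,
\[
N_t-N_s\ge b\delta(t-s)-x,\qquad\tau\le s\le t\le\tau+Km.
\]
This implies~\eqref{eq:push}, because $b\delta\gamma m=3x/\gamma$. Finally,
\[
\Exp(\Lambda^2\mid\cF_\tau)\le(1+b^2)^{Km}\le\exp\bigl(576K^2\delta^{-2}\gamma^{-4}\bigr).
\]
The Cauchy--Schwarz inequality gives $(3/4)^2\le\Prob(F\mid\cF_\tau)\,\Exp(\Lambda^2\mid\cF_\tau)$, which proves the lemma.
\end{proof}

\end{document}
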